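\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Re{{\mathrm{Re}\,}}
\def\Im{{\mathrm{Im}\,}}

\title{Optimal stability polynomials on the imaginary axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

In 1972, P. J. van der Houwen \cite{H72,H77} studied an extremal problem
which governs the time step of explicit Runge--Kutta methods for hyperbolic
equations. We say that a real polynomial $P$ has {\em order} $p$ if
$P(z)=e^z+O(z^{p+1})$ as $z\to0$. The problem is to find the supremum
$\beta(s,p)$ of those $\beta$ for which some polynomial of order $p$ and
degree at most $s$ satisfies
\begin{equation}\label{stab}
|P(iy)|\le 1,\qquad -\beta\le y\le\beta .
\end{equation}
In applications, $s$ is the number of stages of the method.

For odd $s\ge3$, van der Houwen found that $\beta(s,1)=\beta(s,2)=s-1$.
The equality $\beta(s,1)=s-1$ for all $s$ is due to Vichnevetsky \cite{Vi},
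Kinnmark and Gray \cite{KG1}, and Sonneveld and van Leer \cite{SL}.
In 1984 Kinnmark and Gray \cite{KG2} constructed polynomials with
$\beta=\sqrt{s(s-2)}$, of order four for even $s$ and of order three for odd
$s$. Later they reached $\beta=\sqrt{(s-1)^2-4}$ with order four and odd $s$
\cite{KG3}. The optimality of their polynomials of even degree has remained
a conjecture, supported by the computations of Ketcheson and Ahmadia
\cite{KA}. For $p\ge5$ there are numerically optimized schemes, for example
\cite{EF}, but we know of no formula for $\beta(s,p)$, exact or asymptotic.
In this paper we prove the conjecture, and we determine $\beta(s,p)$ up to
$o(1)$ for every order.

The corresponding problem on the negative ray is better understood. There
the polynomial is real-valued, the extremal is characterized by alternation
(Riha \cite{Ri}), and it can be expressed by hyperelliptic integrals
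(Bogatyrev \cite{Bo}). Chebyshev's theorem does not apply directly to the
complex-valued function in (\ref{stab}).

Our first result involves the Yablonskii--Vorob'ev polynomials, known from
the rational solutions of the second Painlev\'e equation. These monic
polynomials are defined by $Y_0=1$, $Y_1(c)=c$ and
\begin{equation}\label{YV}
Y_{k+1}Y_{k-1}=cY_k^2-4\left(Y_kY_k''-(Y_k')^2\right).
\end{equation}
Thus $Y_2=c^3+4$ and $Y_3=c^6+20c^3-80$. Let $c_m$ be the largest real zero
of $Y_{2m+1}$. We will see that it exists and that $0=c_0<c_1<c_2<\ldots$.
\vspace{.1in}

\noindent
{\bf Theorem 1} {\em Let $m\ge0$ and $4m+1\le p\le 4m+4$. Then
$$\beta(s,p)=s-c_m\left(\frac s2\right)^{1/3}-1+o(1),\qquad s\to\infty.$$}

{\em Remark.} The case $m=0$ follows from the work cited above. For all
higher orders the theorem shows that $s-\beta(s,p)$ is unbounded, and that
the orders fall into groups of four with the same asymptotics. For example,
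$c_1^3=6\sqrt5-10$, so
$$\beta(s,p)=s-\left((3\sqrt5-5)s\right)^{1/3}-1+o(1),\qquad p=5,6,7,8.$$

\noindent
{\bf Theorem 2} {\em For every even $s\ge4$,
$$\beta(s,2)=\beta(s,3)=\beta(s,4)=\sqrt{s(s-2)}.$$
In all three cases the polynomial of Kinnmark and Gray is the only extremal.}
\vspace{.1in}

We do not obtain exact values for odd $s$ and $p=3,4$, or for $p\ge5$.

The method comes from the paper of Eremenko and Yuditskii \cite{EY} on the
approximation of $\mathrm{sgn}\,x$. They write the extremal polynomial in
terms of $\cos\phi$, where $\phi$ is a conformal map onto an explicit region.
Then they find the asymptotics from a Schwarz integral, separating a global
part from a part which has a limit near one boundary point. In our problem
a representation by a cosine appears after multiplication by $1-iy$.

For even $s\ge4$, let $\Omega_s$ be the strip
$\{w:-\pi/2<\Re w<\pi(s-2)/2\}$ with the closed fourth quadrant removed.
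Let $\phi$ be the conformal map of the first quadrant onto $\Omega_s$ which
sends $0$ to $0$, the point $i$ to the lower end of $\Omega_s$, and $\infty$
to the upper end. Put $\beta_0=\phi^{-1}(\pi(s-2)/2)$.
\vspace{.1in}

\noindent
{\bf Theorem 3} {\em We have $\beta_0=\sqrt{s(s-2)}$, and the extremal
polynomial of Theorem~2 is given for $0\le y\le\beta_0$ by
\begin{equation}\label{rep}
P_0(iy)=\frac{\sqrt{1+y^2}}{1-iy}
\left(\cos\phi(y)+i\,\frac{\sqrt{\beta_0^2-y^2}}{s-1}\,\sin\phi(y)\right).
\end{equation}}

For higher orders we have no explicit region. We divide $P(iy)$ by the
exponential of the conformal map onto a half-strip, and apply the Schwarz
integral to the logarithm of the quotient. The global part of this
representation produces the term $-1$ in Theorem~1. The local part leads to
an extremal problem for bounded analytic functions, which is solved by the
Blaschke product $E(-\lambda)/E(\lambda)$ of the next theorem.
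\vspace{.1in}

\noindent
{\bf Theorem 4} {\em Let $m\ge0$.

{\rm(a)} There exist $d>0$ and a real polynomial $E$ of degree $2m$, with
$E(0)=1$ and without zeros in $\Re\lambda\ge0$, such that
$$\frac12\log\frac{E(\lambda)}{E(-\lambda)}
=c_m\lambda-\frac43\lambda^3+d\lambda^{4m+3}+O(\lambda^{4m+5}),
\qquad\lambda\to0.$$

{\rm(b)} There exist $K,\eta_0>0$ with the following property. Let $g$ be
analytic with $|g|\le1$ in the right half-plane, and let
$$-\frac12\log g(\lambda)=\sum_{j=0}^{2m}\psi_j\lambda^{2j+1}
+o(\lambda^{4m+1}),\qquad\lambda\to0+,$$
with real $\psi_j$. If $0<\eta<\eta_0$, and the numbers
$\psi_1,\ldots,\psi_{2m}$ differ from $-4/3,0,\ldots,0$ by at most $\eta$,
then $\psi_0\ge c_m-K\eta$.}
\vspace{.1in}

The order of $P$ is the order of the corresponding method on linear
equations with constant coefficients. The additional order conditions for
nonlinear equations can affect only the bounded term in Theorem~1.
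Let $\beta^*(s,p)$ be the supremum of $\beta$ in (\ref{stab}) over the
stability polynomials of explicit Runge--Kutta methods with at most $s$
stages which have order at least $p$ for all smooth systems.
\vspace{.1in}

\noindent
{\bf Theorem 5} {\em For $4m+1\le p\le4m+4$,
$$\beta^*(s,p)=s-c_m\left(\frac s2\right)^{1/3}+O(1),\qquad s\to\infty.$$}

{\em Remarks.} Two more ideas in the proofs are borrowed. The use of
functions with positive real part to bound the order of a stable method goes
back to Dahlquist \cite{Da}. The construction of an almost extremal
polynomial by truncating a bounded analytic function is in the spirit of the
Carath\'eodory--Fej\'er method \cite{GT}.
\vspace{.2in}

{\em Proof of Theorems 2 and 3}. Put $n=s-1$ and $k=s/2-1$. The
Schwarz--Christoffel formula in the variable $y^2$ gives
$$\phi'(y)=\frac{Cy^2}{(1+y^2)\sqrt{\beta_0^2-y^2}},\qquad C>0.$$
The upper end of $\Omega_s$ has width $\pi n/2$, so $C=n$. The lower end has
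width $\pi/2$, so the residue at $i$ has modulus $1/2$. This means that
$1+\beta_0^2=n^2$, that is, $\beta_0^2=s(s-2)$.

Substitute $y=\beta_0\sin\theta$. Then
$1+y^2=\cos^2\theta+n^2\sin^2\theta$ and $d\phi/d\theta=n-n/(1+y^2)$, whence
$$\sqrt{1+y^2}\,e^{i\phi}=(\cos\theta-in\sin\theta)e^{in\theta}.$$
So the right hand side of (\ref{rep}) equals
$$\cos\theta\cos n\theta+\frac1n\sin\theta\sin n\theta
+i\,\frac{\beta_0}{n}\sin n\theta .$$
As $n$ is odd, the real part is an even polynomial in $y$, the imaginary
part is an odd one, and their degrees are at most $s$. Thus (\ref{rep})
defines a real polynomial $P_0$ of degree at most $s$.

We have $\phi(y)=ny^3/(3\beta_0)+O(y^5)$. Hence the second factor in
(\ref{rep}) is $1+iy^3/3+O(y^5)$. The first factor is $\exp(i\arctan y)$,
so $P_0$ has order four. Furthermore,
$$P_0(iy)P_0(-iy)=1-\frac{1+y^2}{n^2}\sin^2\phi(y),$$
and this identity extends to $y>\beta_0$ by analytic continuation. On
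$[0,\beta_0]$ the function $\phi$ is real, while for $y>\beta_0$ we have
$\phi=\pi k+iv$ with $v>0$. Therefore $P_0$ satisfies (\ref{stab}) with
$\beta=\beta_0$, and with no larger $\beta$.

It remains to show that a polynomial $P$ of order two and degree at most $s$
which satisfies (\ref{stab}) with $\beta=\beta_0$ must be $P_0$. For real $y$
put
$$T(y)=\Re\left((1-iy)P(iy)\right),$$
and define $T_0$ by $P_0$ in the same way, so that
$T_0=\sqrt{1+y^2}\cos\phi$. These are even polynomials of degree at most
$s+1$, hence at most $s$. Both equal $1+y^2/2+O(y^4)$, so
$$T(y)-T_0(y)=y^4r(y^2),\qquad \deg r\le k-1.$$
Let $y_j=\phi^{-1}(\pi j)$, $0\le j\le k$. As $|T|\le\sqrt{1+y^2}$ on
$[0,\beta_0]$, we have
$$(-1)^jr(y_j^2)\le0,\qquad 1\le j\le k.$$
This also holds for $j=0$, because $T_0=\sqrt{1+y^2}+O(y^6)$. The divided
difference of $r$ at the $k+1$ points $y_j^2$ is zero, and all its terms have
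the same sign. So they all vanish, and $r=0$.

It follows that at the points $\pm y_j$, $1\le j\le k$, the real part of
$(1-iy)P(iy)$ is $(-1)^j\sqrt{1+y^2}$. By (\ref{stab}) the imaginary part is
zero there, and the same is true for $P_0$. Thus $P-P_0$ has $s-2$ zeros
$\pm iy_j$, and a zero of multiplicity at least three at the origin. Hence
$P=P_0$. In particular, $P_0$ is the polynomial of \cite{KG2}.
\vspace{.2in}

{\em Proof of Theorem 4}. We use two known properties of $Y_k$. The first is
the identity \cite{FOU}
\begin{equation}\label{wr}
Y_{k+1}'Y_{k-1}-Y_{k+1}Y_{k-1}'=(2k+1)Y_k^2 .
\end{equation}
The second is the formula of Kajiwara and Ohta \cite{KO}: if
\begin{equation}\label{gen}
\exp\left(c\lambda-\tfrac43\lambda^3\right)=\sum_j e_j(c)\lambda^j,
\qquad e_j=0\ \mbox{ for }j<0,
\end{equation}
then $Y_k$ is a positive constant multiple of
$\Delta_k=\det(e_{2j-i})_{i,j=1}^k$, where $\Delta_0=1$.

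First we show, by an interlacing argument as in \cite{Ro}, that $c_m$ exists
and
\begin{equation}\label{pos}
Y_0,\ldots,Y_{2m}\ \mbox{ and }\ Y_{2m+2}\ \mbox{ are positive on }
[c_m,\infty).
\end{equation}
This is clear for $m=0$. Suppose it holds for some $m$. By (\ref{wr}), the
derivative of $Y_{2m+3}/Y_{2m+1}$ is positive on $(c_m,\infty)$ and is not
integrable at $c_m$. So this ratio increases from $-\infty$ to $+\infty$,
and $Y_{2m+3}$ has exactly one zero $c_{m+1}>c_m$, which is simple. At this
zero (\ref{YV}) gives $Y_{2m+4}Y_{2m+2}=4(Y_{2m+3}')^2>0$. By (\ref{wr}),
$Y_{2m+4}/Y_{2m+2}$ increases on $[c_{m+1},\infty)$, so it stays positive.
This proves (\ref{pos}).

The $\Delta_k$ are the Hurwitz determinants of the series (\ref{gen}), so we
apply Routh's algorithm. Let $r_0$ and $r_1$ be the even and odd parts of the
series, and define recursively
$$r_k=\lambda^k(\rho_k+\tilde\rho_k\lambda^2+\ldots),\qquad
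\ell_k=\rho_{k-1}/\rho_k,\qquad r_{k+1}=r_{k-1}-\ell_kr_k/\lambda .$$
Here $\rho_0=1$, and $\rho_k=\Delta_k/\Delta_{k-1}$ as long as
$\Delta_1\cdots\Delta_{k-1}\ne0$ \cite[Ch.~XV, \S6]{Ga}. (Each of these
identities involves only finitely many terms of the series.) For $c>c_m$ we
obtain
$$\Delta_{2m+2}/\Delta_{2m}=\rho_{2m+1}\rho_{2m+2}
=\rho_{2m+1}\tilde\rho_{2m}-\rho_{2m}\tilde\rho_{2m+1}.$$
Let $c\to c_m$. By (\ref{pos}), at $c=c_m$ we have
$$\ell_1,\ldots,\ell_{2m}>0,\qquad\rho_{2m}>0,\qquad\rho_{2m+1}=0,\qquad
\tilde\rho_{2m+1}<0.$$
For this value of $c$, the recursion gives
$$\tanh\left(c_m\lambda-\tfrac43\lambda^3\right)=\frac{r_1}{r_0}
=L_1\circ\cdots\circ L_{2m}\left(\frac{r_{2m+1}}{r_{2m}}\right),\qquad
L_k(x)=\frac1{\ell_k/\lambda+x}.$$
Write $L_1\circ\cdots\circ L_{2m}(0)=V/U$, with $U(0)=1$. By the usual
recurrences for the convergents of a continued fraction, $U$ and $V$ are
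coprime real polynomials, $U$ is even of degree exactly $2m$, and $V$ is odd
of smaller degree. For $m=0$ this means $U=1$, $V=0$.

On arguments which are $O(\lambda)$, the map $L_k$ multiplies differences by
$-(\lambda/\ell_k)^2(1+O(\lambda^2))$. The number of these maps is even, and
$r_{2m+1}/r_{2m}$ begins with a negative multiple of $\lambda^3$. Therefore
\begin{equation}\label{pade}
V/U=\tanh\left(c_m\lambda-\tfrac43\lambda^3\right)+d\lambda^{4m+3}
+O(\lambda^{4m+5}),\qquad d>0.
\end{equation}
If $\Re\lambda\ge0$ and $\lambda\ne0$, each $L_k$ maps the closed right
half-plane, with $\infty$ included, into itself. So $V/U\ne-1$, and $E=U+V$
has no zeros in $\Re\lambda\ge0$. As $E(-\lambda)=U(\lambda)-V(\lambda)$,
statement (a) follows from (\ref{pade}).

To prove (b), consider $M=(1-g)/(1+g)$. It has nonnegative real part, and
$$M(\lambda)=\tanh\Big(\sum_{j=0}^{2m}\psi_j\lambda^{2j+1}\Big)
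+o(\lambda^{4m+1})
=\sum_{j=0}^{2m}(-1)^j\mu_j\lambda^{2j+1}+o(\lambda^{4m+1})$$
with real $\mu_j$. The Hamburger--Nevanlinna theorem \cite[Thm.~3.2.1]{Ak}
states that if an analytic function in the upper half-plane has nonnegative
imaginary part and equals
$-\sum_{j=0}^{2l}s_j\zeta^{-j-1}+o(\zeta^{-2l-1})$ as $\zeta\to+i\infty$
along the imaginary axis, with real $s_j$, then the $s_j$ are the moments of
a nonnegative measure $\nu$ on the real line. We apply it to $iM(i/\zeta)$
and obtain $\mu_j=\int x^{2j}d\nu$.

Let $J(\psi)$ be the coefficient of $\lambda^{4m+1}$ in
$U^2\tanh(\sum\psi_j\lambda^{2j+1})$. It is a polynomial in
$\psi=(\psi_0,\ldots,\psi_{2m})$. If $\psi$ comes from a function $g$, then
\begin{equation}\label{J}
J(\psi)=\int\left(x^{2m}U(i/x)\right)^2d\nu(x)\ge0,
\end{equation}
because $U$ is real and even. Let $\psi^0=(c_m,-4/3,0,\ldots,0)$; for $m=0$
only the first entry is present. By (\ref{pade}), $J(\psi^0)$ is the
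coefficient of $\lambda^{4m+1}$ in $UV$, which is zero. Likewise,
$\partial J/\partial\psi_0$ at $\psi^0$ is the coefficient of $\lambda^{4m}$
in $U^2-V^2$, which is positive.

By Taylor's formula we can choose $K$ large, and then $\eta_0$ small, so that
$J(\psi)<0$ whenever $0<\eta<\eta_0$, $\psi_0=c_m-K\eta$ and
$|\psi_j-\psi_j^0|\le\eta$ for $j\ge1$. If some $g$ had $\psi_0<c_m-K\eta$,
then multiplication by $e^{-t\lambda}$ with a suitable $t>0$ would make
$\psi_0=c_m-K\eta$ without changing the other $\psi_j$. This contradicts
(\ref{J}) and proves (b).
\vspace{.2in}

{\em Proof of Theorem 1}. We use the notation
$$\sigma=\left(\frac s2\right)^{1/3},\qquad w=\frac{1-\xi}{1+\xi},\qquad
X=\frac{w^{-1}-w}2=\frac{2\xi}{1-\xi^2}.$$
The half-plane $\Re\xi>0$ corresponds to the disc $|w|<1$. On the boundary,
$w=e^{-i\theta}$, $\xi=i\tan(\theta/2)$ and $X=i\sin\theta$. For a function
$g(\xi)$ with $g(0)=1$ we call $\Psi_g=-\frac12\log g$ its {\em phase}. The
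phase of $w^se^{\beta X}$ is
\begin{equation}\label{target}
\sum_{j\ge0}\left(\frac s{2j+1}-\beta\right)\xi^{2j+1}.
\end{equation}
Suppose that $g$ is real and rational, $g(0)=1$, and $|g|\le1$ in the right
half-plane. Let $1/b_l$ be its zeros in the open half-plane, and let
$u(x)=-\log|g(i/x)|$. This function is even, nonnegative and integrable.
Removing the Blaschke product and applying the Schwarz formula in the
variable $1/\xi$, we obtain
\begin{equation}\label{schwarz}
g(\xi)=\prod_l\frac{1-b_l\xi}{1+b_l\xi}\,
\exp\left(-\frac1\pi\int_{-\infty}^\infty
\frac{\xi\,u(x)\,dx}{1+x^2\xi^2}\right).
\end{equation}
So the coefficient of $\xi^{2j+1}$ in $\Psi_g$ is
\begin{equation}\label{trace}
\frac1{2j+1}\sum_l\Re b_l^{2j+1}+\frac{(-1)^j}{2\pi}\int x^{2j}u(x)\,dx,
\end{equation}
provided that the integral converges. In that case there are no even powers
below $\xi^{2j+1}$.

As $\beta(s,p)$ does not increase with $p$, it is enough to estimate it from
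above for $p=4m+1$ and from below for $p=4m+4$.
\vspace{.1in}

{\em The upper estimate.} Suppose that for some $\varepsilon>0$ and a
sequence $s\to\infty$ there are polynomials $P$ of order $4m+1$ and degree at
most $s$ which satisfy (\ref{stab}) with
\begin{equation}\label{contra}
\delta:=s-\beta\le c_m\sigma+1-\varepsilon .
\end{equation}
Put $q(\xi)=Q(w)=w^sP(\beta X)$. Then $Q$ is a real polynomial of degree at
most $2s$, and $|Q|\le1$ in the unit disc. The phase of $q$ equals
(\ref{target}) up to $O(\xi^{4m+2})$.

Let $R=\sigma^{3/4}$. We factor $q=q_1q_2$ by means of (\ref{schwarz}),
assigning to $q_1$ the factors with $|b_l|\le R$ and the integral over
$[-R,R]$. Both $q_1$ and $q_2$ are bounded by $1$ in the right half-plane and
are analytic at $0$. Write $\Psi_{q_1}=\sum\alpha_j\xi^{2j+1}$ and
$\alpha=\alpha_0$. From (\ref{trace}) and the inequality
$|\Re b^{2j+1}|\le(2j+1)|b|^{2j}\Re b$, valid for $\Re b>0$, we get
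$$0\le\alpha\le\delta=O(\sigma),\qquad|\alpha_j|\le R^{2j}\alpha .$$
By (\ref{target}), the function $g(\lambda)=q_2(\lambda/\sigma)$ satisfies
the assumptions of Theorem~4(b), with
$$\psi_0=\frac{\delta-\alpha}\sigma,\qquad
\eta=O\left(\sigma^{-2}+\alpha R^2\sigma^{-3}\right)
=O\left(\sigma^{-2}+\alpha\sigma^{-3/2}\right)\to0 .$$
Consequently
$$\delta\ge c_m\sigma+\alpha\left(1-O(\sigma^{-1/2})\right)-O(\sigma^{-1}).$$
This will contradict (\ref{contra}) once we prove that
\begin{equation}\label{one}
\liminf\alpha\ge1 .
\end{equation}

For this we need a classical inequality for a polynomial and its reciprocal
(see \cite{RS}), whose proof we recall. Let $Q^*(w)=w^{2s}Q(1/w)$. If
$|\omega|>1$, then $\omega-Q$ has no zeros in the closed disc, so by the
maximum principle
$$|\overline\omega w^{2s}-Q^*(w)|\le|\omega-Q(w)|,\qquad|w|\le1.$$
Taking $\arg\omega=\arg Q(w)$ and letting $|\omega|\to1$, we obtain
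$|Q|+|Q^*|\le1+|w|^{2s}$. In our case $Q^*(w)=(-1)^sQ(-w)$, so
\begin{equation}\label{sym}
|q(\xi)|+|q(1/\xi)|\le1+|w|^{2s}.
\end{equation}

Put $\zeta=1/\xi$, and let $\zeta$ belong to a compact subset of the right
half-plane. The Poisson kernel is $O(R^{-2})$ for $|x|>R$, and
$$1-\left|\frac{\zeta-b}{\zeta+\overline b}\right|^2
=\frac{4\,\Re\zeta\,\Re b}{|\zeta+\overline b|^2}=O(R^{-2}\Re b),
\qquad|b|>R.$$
Hence $\log|q_2|=O(\delta R^{-2})\to0$. Pass to a subsequence on which
$\alpha$ tends to its lower limit $\alpha_\infty$, which we may assume
finite, and $q_1\to q_\infty$ locally uniformly. By (\ref{sym}),
$$|q_\infty(\xi)|+|q_\infty(1/\xi)|\le1.$$
For every $t>0$, the definition of $q_1$ gives
$$-\frac1{2\pi}\int\log\left|q_1\left(\frac1{t+ix}\right)\right|dx
=\sum_{|b_l|\le R}\min(t,\Re b_l)+\frac1{2\pi}\int_{-R}^Ru\,dx\le\alpha .$$
We apply Fatou's lemma, first as $s\to\infty$ and then as $t\to0$. It shows
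that the even function $f(x)=|q_\infty(i/x)|$ satisfies
$$\alpha_\infty\ge\frac1{2\pi}\int_{-\infty}^\infty\log\frac1{f(x)}\,dx
=\frac1\pi\int_1^\infty\left(\log\frac1{f(x)}
+\frac1{x^2}\log\frac1{f(1/x)}\right)dx .$$
We know that $f(x)+f(1/x)\le1$ almost everywhere. Under this constraint the
last integrand is smallest when $f(x)=x^2/(1+x^2)$ and $f(1/x)=1/(1+x^2)$.
Thus
$$\alpha_\infty\ge\frac1{2\pi}\int_{-\infty}^\infty\log(1+x^{-2})\,dx=1.$$
This proves (\ref{one}) and the upper estimate.
\vspace{.1in}

{\em The lower estimate.} We first construct a bounded analytic function
with the required phase, and then replace it by a polynomial.

Put $N=2m+3$. Fix $0<\kappa<1/2$ and set
$$v(t)=t^2\left(\frac{t^2(1+\kappa t^2)}{t^2+\kappa}\right)^{N-1},\qquad
a(t)=\frac{1-\kappa\left(2t/(1+t^2)\right)^{2N}}{1+v(t)} .$$
Then $a(t)=1+O(t^{2N})$ and $a(1/t)=O(t^{2N})$ as $t\to0$. Since
$v(1/t)=1/v(t)$, we also have
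\begin{equation}\label{part}
a(t)+a(1/t)=1-\kappa\sin^{2N}\theta,\qquad t=\tan(\theta/2).
\end{equation}
By the Fej\'er--Riesz factorization there are real rational functions $A$
and $G$, whose finite zeros and poles lie in the open left half-plane, such
that
$$A(0)=G(0)=1,\qquad|A(it)|=a(t),\qquad|G(it)|=\frac{1+t^{2N}}{1+2t^{2N}} .$$
Both are bounded by $1$ in the right half-plane. Formula (\ref{trace})
applies to them for $j\le2m+2$, with no $b_l$. So their phases are odd up to
$O(\xi^{4m+5})$, and the coefficient of $\xi^{4m+3}$ in $\Psi_G$ is a
negative number $-\gamma$. The coefficient of $\xi$ in $\Psi_A$ is
$$\alpha(\kappa)=\frac1{2\pi}\int_{-\infty}^\infty
\log\frac1{a(t)}\,\frac{dt}{t^2}.$$
As $v(t)\le t^2(1+t^2)^{N-1}$, dominated convergence gives
\begin{equation}\label{kappa}
\lim_{\kappa\to0}\alpha(\kappa)
=\frac1{2\pi}\int_{-\infty}^\infty\log(1+t^2)\,\frac{dt}{t^2}=1 .
\end{equation}

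We look for $\beta$ and $q$ of the form
$$\beta=s-c\sigma-\alpha(\kappa),\qquad
q(\xi)=A(\xi)\,\frac{H(-\sigma\xi)}{H(\sigma\xi)}\,
G(\sigma^2\xi)^{\tau\sigma^{-4m-3}},$$
such that $\Psi_q$ equals (\ref{target}) up to $O(\xi^{4m+5})$. The $2m+2$
real unknowns are $c$, $\tau$ and the coefficients of a polynomial $H$ with
$H(0)=1$ and $\deg H\le2m$. In the variable $\lambda=\sigma\xi$ the
requirement reads
\begin{equation}\label{system}
\frac12\log\frac{H(\lambda)}{H(-\lambda)}-c\lambda+\frac43\lambda^3
-\gamma\tau\lambda^{4m+3}
=\sigma^{-2}\sum_{j=0}^{2m+1}\Pi_j\lambda^{2j+1}+O(\lambda^{4m+5}),
\end{equation}
where the $\Pi_j$ are polynomials in $c$, $\tau$ and $1/\sigma$. This is a
system of $2m+2$ equations. By Theorem~4(a), for $1/\sigma=0$ it has the
solution $H=E$, $c=c_m$, $\tau=d/\gamma>0$.

The Jacobian at this solution is not zero. Indeed, a vector
$(\dot H,\dot c,\dot\tau)$ in the kernel of the differential satisfies
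$$\dot H(\lambda)E(-\lambda)-\dot H(-\lambda)E(\lambda)
=2E(\lambda)E(-\lambda)(\dot c\lambda+\gamma\dot\tau\lambda^{4m+3})
+O(\lambda^{4m+5}).$$
The left hand side has degree at most $4m$, and $E$ has degree exactly $2m$.
The coefficient of $\lambda^{4m+1}$ gives $\dot c=0$, and then the
coefficient of $\lambda^{4m+3}$ gives $\dot\tau=0$. So the left hand side
vanishes. As $E(\lambda)$ and $E(-\lambda)$ are coprime, $\dot H$ is a
constant multiple of $E$, and $\dot H(0)=0$ implies $\dot H=0$.

By the implicit function theorem, for large $s$ the system (\ref{system})
has a solution with $H\to E$, $\tau\to d/\gamma$ and
$c=c_m+O(\sigma^{-2})$. Thus
\begin{equation}\label{beta}
\beta=s-c_m\sigma-\alpha(\kappa)+O(\sigma^{-1}).
\end{equation}
Since $\tau>0$, we have $|q(it)|\le a(t)$ for real $t$.

Now write $q(\xi)=Q(w)$. Choose a closed disc $D$ in the open left
half-plane whose interior contains the poles of $A$, the zeros of $E$, and
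the zeros and poles of $G$. Outside $D$, including the point at infinity,
the functions $A$, $\log G$ and $H(-\lambda)/H(\lambda)$ are analytic and
bounded, uniformly for large $s$. As $|w|^2-1=-4\,\Re\xi/|1+\xi|^2$, the
sets $D$, $D/\sigma$ and $D/\sigma^2$ correspond to points with
$|w|>1+\varepsilon_1\sigma^{-2}$. Here and below the $\varepsilon_j$ are
positive and independent of $s$. Hence $Q$ is analytic and uniformly bounded
for $|w|\le1+\varepsilon_1\sigma^{-2}$. Let $Q_s$ be its Taylor polynomial of
degree $2s=4\sigma^3$. It has real coefficients. By Cauchy's estimates,
$Q-Q_s$ and any fixed number of its derivatives are
$O(e^{-\varepsilon_2\sigma})$ on the unit circle.

Consider the function
$$F=w^{-s}Q(w)+(-w)^sQ(-1/w).$$
By (\ref{part}),
\begin{equation}\label{F}
|F|\le1-\kappa\sin^{2N}\theta,\qquad w=e^{-i\theta}.
\end{equation}
Near $w=1$ it is an analytic function of $X$ with real Taylor coefficients.
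The first summand is $e^{\beta X}+O(X^{4m+5})$ by the choice of the phase,
and the second is $O(X^{2N})$. As $2N=4m+6$, we obtain
\begin{equation}\label{order}
F=e^{\beta X}+O(X^{4m+5}).
\end{equation}

If we replace $Q$ by $Q_s$ in the definition of $F$, we get a real Laurent
polynomial of degree at most $s$, invariant under $w\mapsto-1/w$. So it is a
real polynomial $P_1(X)$ of degree at most $s$. Regard $F-P_1$ as a function
of $x=\sin\theta$, $|\theta|\le\pi/2$. It is $O(e^{-\varepsilon_3\sigma})$ on
$[-1,1]$. The same holds for its first $2N$ derivatives on $[-1/2,1/2]$,
because differentiation of $w^{\pm s}$ contributes only powers of $s$. Let
$P_2(X)$ be the Taylor polynomial of $F-P_1$ of degree $2N-1$ at $X=0$. Then
$$|F-P_1-P_2|\le Ce^{-\varepsilon_3\sigma}x^{2N},\qquad-1\le x\le1,$$
with $C$ independent of $s$.

Define the real polynomial $P$ by $P(\beta X)=P_1(X)+P_2(X)$. For large $s$
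its degree is at most $s$. The last inequality and (\ref{order}) show that
$P$ has order $4m+4$. The same inequality and (\ref{F}) give (\ref{stab}) as
soon as $Ce^{-\varepsilon_3\sigma}\le\kappa$. So by (\ref{beta}),
$$\liminf_{s\to\infty}\left(\beta(s,4m+4)-s+c_m\sigma\right)
\ge-\alpha(\kappa).$$
Letting $\kappa\to0$ and using (\ref{kappa}), we obtain the lower estimate,
and Theorem~1 follows.
\vspace{.2in}

{\em Proof of Theorem 5}. The stability polynomial of an explicit method of
order $p$ with $s$ stages has order $p$ and degree at most $s$, so
$\beta^*(s,p)\le\beta(s,p)$.

For the opposite estimate, fix an explicit method of order $p$, for example
an extrapolated Euler method. Let it have $s_0$ stages and stability
polynomial $S$. Let $P$ be any polynomial of order $p$ and degree at most
$s-s_0$, where $s\ge2s_0$. Then $P-S=\sum_{j=p+1}^{s-s_0}a_jz^j$. For a
system $u'=f(u)$ and a step $h$, define
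$$d_1=hf(u),\qquad d_{j+1}=h\left(f(u+d_j)-f(u)\right).$$
Each $d_j$ requires one new explicit stage, and $d_j=O(h^j)$. For the
equation $u'=\omega u$ we have $d_j=(h\omega)^ju$. Adding $\sum a_jd_j$ to
the result of the fixed method, we obtain an explicit method of order $p$
with at most $s$ stages and with stability polynomial $P$. Hence
$\beta^*(s,p)\ge\beta(s-s_0,p)$, and it remains to apply Theorem~1.

\end{document}
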